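# Equations and cohomology of thick Schubert varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kato proved that the thick flag manifold of a Kac–Moody algebra is the Proj of $R=\bigoplus_\lambda L(\lambda)^\vee$, and he computed the sections of dominant line bundles on thick Schubert varieties. We strengthen both results, for every generalized Cartan matrix and in every characteristic. The ring $R$ is Koszul, and the coordinate ring of each thick Schubert variety has a linear resolution over it; this also holds over $\mathbb Z$. Dominant line bundles have no higher cohomology on any union of thick Schubert varieties, which proves the remaining half of a conjecture of Kashiwara and Shimozono.

## 1. Introduction

Let $\mathfrak g$ be the Kac–Moody algebra, defined by the Serre relations, of a generalized Cartan matrix with finite index set $\mathtt I$. We do not assume symmetrizability. Let $W$ be the Weyl group, $T$ the maximal torus, and $k$ an algebraically closed field. Put $P=\bigoplus\mathbb Z\varpi_i$, $P_+=\bigoplus\mathbb N\varpi_i$, $\rho=\sum\varpi_i$ and $Q_+=\sum\mathbb N\alpha_i$.

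Let $\mathbf U^-_{\mathbb Z}$ be the ring generated by the divided powers $f_i^{(m)}$, and put $\mathbf U^-=\mathbf U^-_{\mathbb Z}\otimes k$. For $\lambda\in P_+$, let $L_{\mathbb Z}(\lambda)=\mathbf U_{\mathbb Z}^-v_\lambda$ be the lattice in the maximal integrable module of highest weight $\lambda$. Put $L(\lambda)=L_{\mathbb Z}(\lambda)\otimes k$ and
$$R=\bigoplus_{\lambda\in P_+}R_\lambda,\qquad R_\lambda=L(\lambda)^\vee ,$$
where $\vee$ denotes the restricted dual.

Kashiwara's thick flag manifold $\mathbb X$ is stratified by cells $C^w$ of codimension $\ell(w)$. Their closures $\mathbb X^w$ are the thick Schubert varieties. The scheme $\mathbb X$ also contains the finite-dimensional Schubert varieties $X_u$.

A *Schubert union* is a nonempty reduced closed subscheme $Y\subset\mathbb X$ that is a union of cells $C^w$. Let $I_Y\subset R$ be the ideal of elements vanishing on $Y$, and write $I^w=I_{\mathbb X^w}$. Put
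$$L^w(\lambda)=\mathbf U^-v_{w\lambda},\qquad L^Y(\lambda)=\sum_{C^w\subset Y}L^w(\lambda).$$
The $L^w(\lambda)$ are the thick Demazure modules.

### Previously known results

**Equations.** The main theorem of Kato [Ka] is that $\mathbb X=\operatorname{Proj}R$ and $\mathbb X^w=\operatorname{Proj}\bigoplus_\lambda L^w(\lambda)^\vee$. It gives no bound on the degrees of the relations.

For symmetrizable $\mathfrak g$ in characteristic zero, quadratic relations for the flag variety go back to Kac and Peterson [KP]. In finite type, quadratic equations and the Koszul property are due to Ramanathan, Inamdar–Mehta and Bezrukavnikov [Ra, IM, Be]; see also [BK, §3.5]. For the varieties $X_u$ with symmetrizable $\mathfrak g$, see [LLM] and [HLR, §4].

**Cohomology.** Kashiwara and Shimozono [KS, Conjecture 8.10] conjectured, in affine type over $\mathbb C$, that for dominant $\lambda$:

1. $H^i(\mathbb X^w,\mathcal O(\lambda))=0$ for $i>0$;
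2. restriction of sections of $\mathcal O(\lambda)$ from $\mathbb X$ to $\mathbb X^w$ is surjective.

Kato proved the second part in general [Ka, Theorem 2.17]. The first part was known for $\mathbb X$ itself in characteristic zero ([K90], [Ka, Theorem 1.21]). Kumar and Schwede [KuS] proved its analogue for the projective varieties $\mathbb X^w\cap X_u$, for symmetrizable $\mathfrak g$ in characteristic zero. The usual passage from Frobenius splitting to vanishing uses Serre's theorem, which is not available on $\mathbb X^w$.

### New results

Let $M$ be a graded module over an $\mathbb N^r$-graded algebra $S$ with $S_0=k$. We write $\operatorname{reg}_SM\le c$ if $\operatorname{Tor}^S_m(k,M)_\nu=0$ whenever $|\nu|>m+c$, where $|\nu|$ is the total degree. The algebra $S$ is *Koszul* if $\operatorname{reg}_Sk\le0$.

**Theorem A.** Let $\lambda_1,\dots,\lambda_r\in P_+$ be nonzero. For $n\in\mathbb N^r$ put $n\cdot\lambda=\sum n_a\lambda_a$, and let
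$$S=\bigoplus_{n}R_{n\cdot\lambda},\qquad J_Y=\bigoplus_n(I_Y)_{n\cdot\lambda}.$$

1. $S$ is Koszul.
2. If $Y=\mathbb X^w$, then $\operatorname{reg}_S(S/J_Y)\le 0$. That is, $S/J_Y$ has a linear free resolution over $S$.
3. For every Schubert union $Y$, we have $\operatorname{reg}_S(S/J_Y)\le r-1$.

If $Y=\mathbb X^w$ or $r=1$, the algebra $S/J_Y$ is Koszul.

Taking the fundamental weights gives $S=R$. Thus $R$ is the quotient of $\operatorname{Sym}(\bigoplus_iR_{\varpi_i})$ by the quadrics
$$\ker(\operatorname{Sym}^2R_{\varpi_i}\to R_{2\varpi_i}),\qquad \ker(R_{\varpi_i}\otimes R_{\varpi_j}\to R_{\varpi_i+\varpi_j})\quad(i\ne j),\tag{1}$$
and $I^w$ is generated by the linear forms in the spaces $L^w(\varpi_i)^\perp$. The bound in part 3 is attained for $S=R$ and $Y=\bigcup_i\mathbb X^{s_i}$, whose ideal starts in degree $\rho$.

**Theorem B.** For every Schubert union $Y$ and every $\lambda\in P_+$,
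$$H^i(Y,\mathcal O(\lambda))=0\quad(i>0),\qquad H^0(Y,\mathcal O(\lambda))=L^Y(\lambda)^\vee.$$
If $Y'\subset Y$ is another Schubert union, with ideal sheaf $\mathcal I_{Y'}\subset \mathcal O_Y$, then $H^i(Y,\mathcal I_{Y'}(\lambda))=0$ for $i>0$. In particular, the Kashiwara–Shimozono conjecture holds.

Theorem B rests on a comparison that does not require dominance. "For all large $u$" means for all $u$ above some element of $W$; recall that the Bruhat order is directed.

**Theorem C.** Let $Y$ be a Schubert union, $\lambda\in P$ and $i\ge0$. Then $H^i(Y,\mathcal O(\lambda))$ is a direct sum of finite-dimensional weight spaces. For each weight $\gamma$, the restriction
$$H^i(Y,\mathcal O(\lambda))_\gamma\to H^i(Y\cap X_u,\mathcal O(\lambda))_\gamma$$
is bijective for all large $u$.

For a reduced word $v=s_{i_1}\cdots s_{i_\ell}$, put $\beta_j=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$ and
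$$\psi^w(v)=\sum_{\Theta}(-1)^{|\Theta|-\ell(w)}\prod_{j\in \Theta}(1-e^{\beta_j}).$$
The sum is over the subsets $\Theta\subset\{1,\dots,\ell\}$ whose subword has Demazure product $w$. This is the localization formula of Graham and Willems; see [Wi].

**Theorem D.** In every characteristic,
$$\operatorname{ch}L^w(\lambda)=\frac{\sum_{v\ge w}(-1)^{\ell(v)}\,\psi^w(v)\,e^{v(\lambda+\rho)-\rho}}{\prod_{\alpha>0}(1-e^{-\alpha})^{\operatorname{mult}\alpha}}.$$
The lattice $\mathbf U^-_{\mathbb Z}v_{w\lambda}$ is a direct summand of $L_{\mathbb Z}(\lambda)$. Parts 1 and 2 of Theorem A, the presentation (1), and the linear generation of $I^w$ hold over $\mathbb Z$ and over every commutative ring.

The formula for $H^0$ in Theorem B is Kato's. To my knowledge, in infinite type the vanishing is new for general Schubert subvarieties, even for affine $\mathfrak g$ over $\mathbb C$, and for $\mathbb X$ itself in positive characteristic. Without symmetrizability, I know no earlier proof even of (1).

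**Methods.** Splitting partial diagonals is an idea from [Ra, IM, Be]. We use it to reduce the multigraded bar complex to a monomial computation on the big cell. For cohomology we use local cohomology along cells, as in Kempf's Cousin complex. We combine it with the charts of Knutson–Woo–Yong [KWY] and a recursion modelled on Knutson's degeneration [Kn].

## 2. Preliminaries

Let $G$ be the minimal Kac–Moody group over $k$, with Borel subgroups $B,B^-$ and Birkhoff decomposition $G=\bigsqcup B^-\dot wB$. It acts on $R$ and on $\mathbb X$. Let $\xi_{v,\lambda}\in R_\lambda$ be the translate by $\dot v$ of the linear form dual to $v_\lambda$. It has weight $-v\lambda$. Intersections of subschemes are scheme-theoretic. We use the following known facts.

**(F1)** ([K89]; [Ka, §1 and Lemma 2.15].) The ring $R$ is a domain, and the maps $R_\lambda\otimes R_\mu\to R_{\lambda+\mu}$ are surjective. The scheme $\mathbb X=\operatorname{Proj}R$ is covered by the affine opens $U_v=\{\xi_{v,\rho}\ne0\}$. More generally, the $\xi_{v,\lambda}$, for $v\in W$, have no common zero on $\operatorname{Proj}\bigoplus_dR_{d\lambda}$.

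The $T$-fixed points of $\mathbb X$ are the points $x_v=\dot vx_e$. The group scheme $\widehat N^-=\operatorname{Spec}(\mathbf U^-)^\vee$ acts simply transitively on $U_e$. We have $C^v=\widehat N^-x_v$ and $\mathbb X^w=\bigsqcup_{v\ge w}C^v$.

**(F2)** ([Ro, §§2–3].) Fix a basis $\mathcal B$ of $\mathfrak n^-\cap\mathbf U^-_{\mathbb Z}$ consisting of root vectors. Each $b\in\mathcal B$ has homogeneous divided powers $b^{[m]}\in\mathbf U^-_{\mathbb Z}$ with
$$b^{[0]}=1,\qquad b^{[1]}=b,\qquad \Delta b^{[m]}=\sum_j b^{[j]}\otimes b^{[m-j]}.$$
For any total order on $\mathcal B$, their ordered products form a $\mathbb Z$-basis. Hence $k[\widehat N^-]$ is a polynomial ring in dual variables $z_b$. A partition of the negative roots into two closed subsets writes $\widehat N^-$, as a scheme, as the product of the two corresponding subgroups, in either order.

**(F3)** ([Ma1, Ma2]; see [Ku, Chapters VII–VIII] over $\mathbb C$.) Put $C_u=Bx_u\cong\mathbb A^{\ell(u)}$. Then $X_u=\bigsqcup_{v\le u}C_v$ is a normal projective variety. For $\lambda\in P_+$,
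$$H^0(X_u,\mathcal O(\lambda))=L_u(\lambda)^*,\qquad H^{>0}(X_u,\mathcal O(\lambda))=0,$$
where $L_u(\lambda)$ is the $B$-submodule generated by $v_{u\lambda}$. We have $L(\lambda)=\bigcup_uL_u(\lambda)$, so $\bigcup_u X_u$ is dense in $\mathbb X$. The varieties $X_u$ and the modules $L_u(\lambda)$ come by base change from flat $\mathbb Z$-forms.

**(F4)** (The same references; see also [BK, §2.2].) For a word $\mathbf i$ in $\mathtt I$, let $\pi:Z(\mathbf i)\to\mathbb X$ be the Bott–Samelson variety with its product map. It is smooth and projective. Its image is $X_u$, where $u$ is the Demazure product of $\mathbf i$, and $\pi_*\mathcal O=\mathcal O_{X_u}$. Deleting one letter gives divisors $Z_j$, which cross normally and meet in one point. We have
$$\omega_{Z(\mathbf i)}^{-1}\cong\mathcal O\Big(\sum Z_j\Big)\otimes\pi^*\mathcal O(\rho).$$

By (F1), an element of $R_\lambda$ vanishes on $C^w$ exactly when it annihilates $\mathbf U^-v_{w\lambda}$. Thus
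$$(R/I_Y)_\lambda=L^Y(\lambda)^\vee.\tag{2}$$

Every Schubert union is a *finite* union of varieties $\mathbb X^w$. Indeed, reduced words for its minimal indices form an antichain in the subword order, and such an antichain is finite by Higman's lemma.

Put $K_v^Y=Y\cap C_v$.

**Lemma 2.1** (cf. [KWY]). There is a $T$-equivariant isomorphism $U_v\cong C^v\times C_v$ which identifies $C^v$ with $C^v\times\{x_v\}$ and under which
$$Y\cap U_v=C^v\times K^Y_v,\qquad X_u\cap U_v=(X_u\cap C^v)\times C_v.$$
Moreover:

- (a) $K_v^Y$ and $Y\cap X_u$ are reduced, and $Y\cap C_u$ is dense in $Y\cap X_u$.
- (b) On a given weight space, $k[C^v]\to k[X_u\cap C^v]$ is bijective for all large $u$.
- (c) $U_v$ meets $C^z$ only if $z\le v$.

*Proof.* The group $\dot v\widehat N^-\dot v^{-1}$ acts simply transitively on $U_v$. Let $N^v$ and $N_v$ be its subgroups with negative and positive roots respectively. They act simply transitively on $C^v$ and $C_v$.

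Write an element of the group as $g=ab=b'a'$, with $a,a'\in N^v$ and $b,b'\in N_v$, and send $gx_v$ to $(a'x_v,bx_v)$. This is an isomorphism, because the factorization $a'b^{-1}=b'^{-1}a$ recovers $a$ from $(a',b)$. The two equalities hold because $N^v$ preserves $Y$ and $N_v$ preserves $X_u$. The second also holds with $C_u$ in place of $X_u$.

It follows that $K_v^Y$ is reduced, and that $X_u\cap C^v$ is empty or integral with $C_u\cap C^v$ dense in it. Now (a) follows from
$$Y\cap X_u\cap U_v=(X_u\cap C^v)\times K_v^Y.\tag{3}$$

The maps in (b) are surjective. Their kernels decrease with $u$ and have zero intersection, because $\bigcup X_u$ is dense. The weight spaces of $k[C^v]$ are finite-dimensional, so (b) follows.

If $U_v$ meets $C^z$, then $\mathbb X^z\cap C_v$ is nonempty, closed in $C_v$ and $T$-stable. It therefore contains $x_v$, which proves (c). ∎

The support of $\mu\in P_+$ is the set of $i$ with $\langle\mu,\alpha_i^\vee\rangle>0$. For $D\subset\mathtt I$, let $\mathcal B_D$ be the set of $b\in\mathcal B$ whose root involves some $\alpha_i$ with $i\in D$. Put
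$$A_D=\bigcup_{\operatorname{supp}\mu\subset D}R_\mu/\xi_{e,\mu}\ \subset\ A:=k[U_e].$$
Filter $A$ by the powers of the maximal ideal of $x_e$, and give $A_D$ the induced filtration.

**Lemma 2.2.** If $D\subset D'$, then $A_{D'}$ is a polynomial ring over $A_D$. Inside $\operatorname{gr}A=k[z_b:b\in\mathcal B]$, we have $\operatorname{gr}A_D=k[z_b:b\in\mathcal B_D]$ simultaneously for all $D$.

*Proof.* Order $\mathcal B$ with $\mathcal B_D$ first. The left ideal $\mathfrak l=\sum_{j\notin D,\,m>0}\mathbf U^-_{\mathbb Z}f_j^{(m)}$ is spanned by the ordered products that involve an element outside $\mathcal B_D$. So $\mathbf U_{\mathbb Z}^-/\mathfrak l$ is free.

For $\operatorname{supp}\mu\subset D$, this quotient surjects onto $L_{\mathbb Z}(\mu)$. On a fixed weight space, the surjection is bijective over $\mathbb Q$ once all $\langle\mu,\alpha_i^\vee\rangle$ with $i\in D$ are large, by the defining relations of the maximal integrable module. It is then bijective over $\mathbb Z$. Hence
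$$A_D=\mathfrak l^\perp=k[z_b:b\in\mathcal B_D].$$
One order can be chosen to serve both $D$ and $D'$, which gives the first assertion. The class of $z_b$ in the cotangent space is dual to $b$ and does not depend on the order. This gives the second. ∎

Let $w^D$ be the shortest element of the coset $wW_{\mathtt I\setminus D}$.

**Lemma 2.3.** The common zero set in $\mathbb X$ of the spaces $I^w_\mu$ with $\operatorname{supp}\mu\subset D$ is $\mathbb X^{w^D}$. If $D=\bigcup_a D_a$, then $\mathbb X^{w^D}=\bigcap_a\mathbb X^{w^{D_a}}$ as sets.

*Proof.* The zero set is a union of cells. It contains $\mathbb X^{w^D}$, because $I^w_\mu=I^{w^D}_\mu$ by (2).

Suppose it contains $x_z$, and take $\mu$ with support $D$. Then $\xi_{z,\mu}\notin I^w$. By Lemma 2.1(b), $\xi_{z,\mu}$ is nonzero at a point $x$ of some $\mathbb X^w\cap X_u$. The weights of $L(\mu)$ lie in $z\mu-zQ_+$, so a suitable cocharacter contracts the image of $x$ in $\mathbb P(L_u(\mu))$ to $[v_{z\mu}]$.

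The fibre of the projective scheme $\mathbb X^w\cap X_u$ over $[v_{z\mu}]$ is therefore nonempty. It contains a $T$-fixed point $x_y$. Then $y\ge w$ and $y\mu=z\mu$, so $z\ge z^D=y^D\ge w^D$.

The last assertion is Deodhar's criterion [BB, Theorem 2.6.1]: $z\ge w^D$ if and only if $z\ge w^{D_a}$ for all $a$. ∎

## 3. Splitting all tensor powers of $R$

In this section $\operatorname{char}k=p>0$.

**Proposition 3.1.** There are additive maps $\varphi_n:R^{\otimes n}\to R^{\otimes n}$, for $n\ge1$, with the following properties.

1. $\varphi_n(1)=1$ and $\varphi_n(f^ph)=f\varphi_n(h)$. The map $\varphi_n$ sends multidegree $p\mu$ to multidegree $\mu\in P_+^n$, and kills multidegrees not divisible by $p$.
2. The $\varphi_n$ commute with multiplication of two adjacent tensor factors.
3. $\varphi_n$ preserves $R^{\otimes(n-1)}\otimes I_Y$ for every Schubert union $Y$.

*Proof.* On $Z(\mathbf i)$, let $\sigma$ be an equation of $\sum Z_j$, and put $\theta=\pi^*\xi_{e,\rho}$. The section $\theta$ is nonzero at the point $\bigcap Z_j$. Normalize $\tau=\sigma\theta\in H^0(\omega^{-1})$ so that the form $\tau^{-1}$ has iterated residue $\pm1$ at that point.

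By the Mehta–Ramanathan criterion [BK, Proposition 1.3.11], $\tau^{p-1}$ is a Frobenius splitting $\varphi_{\mathbf i}$ compatible with all $Z_j$. It is $T$-equivariant. By adjunction, it restricts on $Z_j$ to the splitting constructed in the same way for the shorter word. These are the splittings used in [KuS, Ka].

Let $\mathbf c$ be a word containing each letter once. For $N\in\mathbb N^n$, let $Z_N$ be the Bott–Samelson variety of the concatenation of the $n$ blocks $\mathbf c^{N_1},\dots,\mathbf c^{N_n}$. Inclusion of initial subwords in each block makes the $Z_N$ a directed system. Let $\pi_j:Z_N\to\mathbb X$ be the product map of the first $j$ blocks, and put $\mathcal L_\mu=\bigotimes_j\pi_j^*\mathcal O(\mu_j)$. We claim that pullback of sections induces an isomorphism
$$\varinjlim_NH^0(Z_N,\mathcal L_\mu)^*\cong L(\mu_1)\otimes\cdots\otimes L(\mu_n).\tag{4}$$

Let $P_i\supset B$ be the minimal parabolic subgroup for $i$. Let $\mathscr D_i(E)=H^0(P_i/B,P_i\times^BE^*)^*$ be the Demazure functor on finite-dimensional $B$-modules, extended to their direct limits. Write $\mathscr D_{\mathbf i}$ for the composite along a word. Then
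$$H^0(Z_N,\mathcal L_\mu)^*=\mathscr D_{\mathbf c^{N_1}}\big(k_{\mu_1}\otimes\mathscr D_{\mathbf c^{N_2}}(k_{\mu_2}\otimes\cdots)\big).$$
If $V$ is a rational module for every $P_i$, the tensor identity and (F3), (F4) give
$$\varinjlim_{N}\mathscr D_{\mathbf c^N}(k_{\lambda}\otimes V)=\varinjlim_N\mathscr D_{\mathbf c^N}(k_{\lambda})\otimes V=L(\lambda)\otimes V.$$
Taking the limits in the order $N_n,\dots,N_1$ proves (4).

The right side of (4) has finite-dimensional weight spaces. Hence $R_{\mu_1}\otimes\cdots\otimes R_{\mu_n}$ is the span of the weight vectors in $\varprojlim_N H^0(Z_N,\mathcal L_\mu)$. The splittings of the $Z_N$ commute with restriction and send weight vectors to weight vectors. They therefore define maps $\varphi_n$ with property 1.

If $N_{j+1}=0$, then $\pi_j=\pi_{j+1}$. So restriction to the varieties $Z_N$ with $N_{j+1}=0$ is multiplication of the factors $j$ and $j+1$. This proves property 2.

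Call a homogeneous ideal $\mathfrak a\subset R$ *good* if every $\varphi_n$ preserves $R^{\otimes(n-1)}\otimes\mathfrak a$. By property 1, good ideals are radical. They are closed under sums, intersections, and saturation $\mathfrak a\mapsto(\mathfrak a:f^\infty)$ by homogeneous elements $f$.

The ideal $(\xi_{e,\rho})$ is good. Indeed, on $Z_N$ the splitting has the form $f\mapsto\kappa(\theta^{p-1}f)$, where $\kappa$ is the map defined by $\sigma^{p-1}$. It sends $\theta f$ to $\theta\kappa(f)$. The sections $\kappa(f)$ are compatible as $N$ varies, because $\theta\ne0$ on each $Z_N$. If $f\in R^{\otimes n}$ is a weight vector and $\theta f$ has multidegree $p\mu$, then $\mu_n-\rho$ is dominant. So (4) shows that $\kappa(f)\in R^{\otimes n}$.

We prove that $I^w$ is good by induction on $\ell(w)$, starting with $I^e=0$. If $\ell(w)=1$, put $\mathfrak a=(\xi_{e,\rho})$. If $\ell(w)\ge2$, choose distinct $w',w''<w$ of length $\ell(w)-1$ and put $\mathfrak a=I^{w'}+I^{w''}$.

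In both cases $\mathfrak a$ is good. By Lemma 2.1(c), its zero set in $U_w$ is $C^w=\mathbb X^w\cap U_w$. Since $\mathfrak a$ is radical and $I^w$ is prime, we get $I^w=(\mathfrak a:\xi_{w,\rho}^\infty)$, which is good. Taking intersections gives property 3. ∎

In particular, in characteristic $p$ all ideals obtained from the $I^w$ by sums and intersections are radical. They therefore form a distributive lattice.

## 4. Proof of Theorem A

We compute $\operatorname{Tor}^S_m(k,M)_\nu$ with the normalized bar complex
$$\mathsf B_m(M)_\nu=\bigoplus S_{n_1}\otimes\cdots\otimes S_{n_m}\otimes M_{n_{m+1}}.\tag{5}$$
The sum is over the decompositions $n_1+\dots+n_{m+1}=\nu$ in $\mathbb N^r$ with $n_1,\dots,n_m\ne0$. The differential is the alternating sum of the multiplications of adjacent factors.

### 4.1. The local algebra

Put $D_a=\operatorname{supp}\lambda_a$. For $E\subset\{1,\dots,r\}$, put $D(E)=\bigcup_{a\in E}D_a$ and $A(E)=A_{D(E)}$. For $n\in\mathbb N^r$, write $D(n)$ and $A(n)$ for these objects with $E=\operatorname{supp}n$. Define
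$$\widetilde S=\bigoplus_{n\in\mathbb N^r}A(n)\,t^n .$$
For nonempty $E$ and an $A(E)$-module $F$, define the $\widetilde S$-module
$$\mathsf P_E(F)=\bigoplus_{\operatorname{supp}n\supset E}\big(A(n)\otimes_{A(E)}F\big)t^n.$$

**Lemma 4.1.** $\operatorname{reg}_{\widetilde S}\mathsf P_E(F)\le|E|$.

*Proof.* First let $F=A(E)$. In fixed degree and $T$-weight the bar complex is finite-dimensional. So it suffices to prove the bound after passing to associated graded objects for a multiplicative filtration. We do this twice.

Add an index $0$ with $D_0=D(E)$. Let $\Gamma\subset k[z_b][t_0,\dots,t_r]$ be the subalgebra generated by the elements
$$y_{a,\mathsf m}=t_a\mathsf m\qquad(0\le a\le r),$$
where $\mathsf m$ runs over the monomials, including $1$, in the variables $z_b$ with $b\in\mathcal B_{D_a}$. Give $t_0$ the degree of $\prod_{a\in E}t_a$. By Lemma 2.2, the parts of $\Gamma$ in which $t_0$ has exponent $0$ and $1$ are $\operatorname{gr}\widetilde S$ and $\operatorname{gr}\mathsf P_E(A(E))$ respectively.

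Consider two kinds of moves on products of generators:

- $y_{a,\mathsf m}\,y_{a',z_b\mathsf m'}\mapsto y_{a,z_b\mathsf m}\,y_{a',\mathsf m'}$, when $a<a'$ and $b\in\mathcal B_{D_a}$;
- $y_{a,\mathsf m}\,y_{a,\mathsf m'}\mapsto y_{a,\mathsf m\mathsf m'}\,y_{a,1}$, when $\mathsf m\neq1$ and $\mathsf m'\ne1$.

Give $y_{a,1}$ cost $0$, and give $y_{a,\mathsf m}$ cost $2a\deg\mathsf m+1$ for $\mathsf m\ne1$. Each move preserves the product and lowers the total cost.

Suppose no move applies to a factorization. Then each $z_b$ occurs only in factors whose index $a$ is the least index present with $b\in\mathcal B_{D_a}$. Also, for each $a$, at most one factor has $\mathsf m\ne1$. These two conditions determine the factorization from its product. Thus every monomial of $\Gamma$ has exactly one factorization admitting no move, and it is the unique factorization of least cost.

Filter $\Gamma$ by least cost. The associated graded algebra is the polynomial ring in the $y_{a,\mathsf m}$ modulo the quadratic monomials that admit a move. Let $Q$ be its part with exponent $0$ in $t_0$. Its part with exponent $1$ is a direct sum of modules $Q/\mathfrak q$, each generated in total degree $|E|$, where each ideal $\mathfrak q$ is generated by variables.

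It remains to show that $\operatorname{reg}_Q Q/\mathfrak q\le0$ for such ideals. This is the standard argument for quadratic monomial algebras. For distinct variables, the colon ideal $(y_1,\dots,y_{j-1}):y_j$ in $Q$ is again generated by variables. So $\mathfrak q$ is a directed union of modules with finite filtrations whose factors are $(Q/\mathfrak q')(-1)$, with $\mathfrak q'$ generated by variables. Since $\operatorname{Tor}_m(k,Q/\mathfrak q)=\operatorname{Tor}_{m-1}(k,\mathfrak q)$ for $m\ge1$, induction on $m$ proves the bound.

For general $F$, let $A(E)$ act on the last tensor factor of the bar complex. Then
$$\mathsf B(\mathsf P_E(F))_\nu=\mathsf B(\mathsf P_E(A(E)))_\nu\otimes_{A(E)}F.$$
By Lemma 2.2, $\mathsf B(\mathsf P_E(A(E)))_\nu$ is a complex of free $A(E)$-modules in nonnegative degrees. It is exact in degrees $m<|\nu|-|E|$, hence split exact there. Tensoring with $F$ preserves this. ∎

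Until §4.3 assume $\operatorname{char}k=p>0$. Let $J$ be $S_+$ or $J_Y$, and put $M=S/J$. For $g\in G$, define an ideal $\widetilde J_g\subset\widetilde S$ by
$$(\widetilde J_g)_n=\Big(\bigcup_{d\ge1}(g^{-1}J)_{dn}\big/\xi_{e,\,dn\cdot\lambda}\Big)t^n .$$
Since $J$ is an ideal, the coefficient of $t^n$ depends only on $E=\operatorname{supp}n$. It is an ideal $\mathfrak j(E)$ of $A(E)$, and $\mathfrak j(\emptyset)=0$.

**Lemma 4.2.** We have $\operatorname{reg}_{\widetilde S}\widetilde J_g\le r$. If $J=S_+$ or $Y=\mathbb X^w$, then $\operatorname{reg}_{\widetilde S}\widetilde J_g\le1$.

*Proof.* We use the following observation: if a module has a finite left resolution whose $j$-th term has regularity at most $c+j$, then the module has regularity at most $c$.

Filter $\widetilde J_g$ by the size of $\operatorname{supp}n$. The factors are direct sums of modules $\bigoplus_{\operatorname{supp}n=E}\mathfrak j(E)t^n$. Such a module has a resolution with $j$-th term
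$$\bigoplus_{E'\supset E,\ |E'\setminus E|=j}\mathsf P_{E'}\big(A(E')\otimes_{A(E)}\mathfrak j(E)\big)$$
and signed inclusions as maps. Indeed, in degree $n$ this is the augmented chain complex of the simplex on $\operatorname{supp}n\setminus E$, with constant coefficients. By Lemma 4.1 the module has regularity at most $|E|\le r$. This proves the first bound.

In the two special cases, we claim that the ideals $\mathfrak j(\{a\})A(E)$, for $a\in E$, generate a distributive lattice and have sum $\mathfrak j(E)$. For $J=S_+$ they are all the unit ideal, so the claim is clear.

Let $Y=\mathbb X^w$. The ideal $\mathfrak j(E)$ is radical, and so is its extension to the polynomial ring $A$ over $A(E)$. By Lemma 2.3, $\mathfrak j(E)A$ is therefore the ideal of $g^{-1}\mathbb X^{w^{D(E)}}\cap U_e$. After extension to $A$, the claim follows from the last assertion of Lemma 2.3 and the remark after Proposition 3.1. It descends to $A(E)$ by faithful flatness.

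Put $F_E=\bigcap_{a\in E}\mathfrak j(\{a\})A(E)$, and consider the complex of signed inclusions
$$\cdots\to\bigoplus_{|E|=2}\mathsf P_E(F_E)\to\bigoplus_{|E|=1}\mathsf P_E(F_E)\to\widetilde J_g\to0.$$
By flatness, its degree $n$ part is the inclusion–exclusion complex of the subspaces $\mathfrak j(\{a\})A(n)$, for $a\in\operatorname{supp}n$. This is exact, because finitely many subspaces generating a distributive lattice are spanned by subsets of one basis. Lemma 4.1 now gives the second bound. ∎

### 4.2. From local to global

**Lemma 4.3.** Fix $m$ and $\nu\ne0$. If $\operatorname{Tor}_m^{\widetilde S}(k,\widetilde S/\widetilde J_g)_\nu=0$ for all $g\in G$, then $\operatorname{Tor}^S_m(k,M)_\nu=0$.

*Proof.* Let $\mathsf C(d)$ be the complex obtained from (5) by replacing every $n_j$ by $dn_j$, keeping the same index set. Put $\mathsf C=\bigoplus_{d\ge0}\mathsf C(d)$. We must show that $H_m(\mathsf C(1))=0$.

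Consider the Segre product
$$\Sigma=\bigoplus_{d\ge0}\ \bigotimes_{a=1}^r(R_{d\lambda_a})^{\otimes\nu_a}.$$
For each index $\mathbf n=(n_1,n_2,\dots)$ in (5), the corresponding summand $\mathsf C_{\mathbf n}$ of $\mathsf C$ is a quotient ring of $\Sigma$. The quotient map multiplies the first $(n_1)_a$ factors of type $a$ into the first position, the next $(n_2)_a$ into the second, and so on. These maps are compatible with merging adjacent positions. So $\mathsf C$ is a complex of graded $\Sigma$-modules.

Put $\eta_g=\bigotimes_a(g\xi_{e,\lambda_a})^{\otimes\nu_a}\in\Sigma_1$. The degree zero part of $\mathsf C[\eta_g^{-1}]$ is the bar complex of $\widetilde S/\widetilde J_g$ in degree $\nu$. Hence $H_m(\mathsf C)[\eta_g^{-1}]=0$.

We show that the $\eta_g$ have no common zero on $\operatorname{Proj}\Sigma$. A point over a field $K\supset k$ is a finite tuple of points $y_j\in\operatorname{Proj}\bigoplus_dR_{d\lambda_{a_j}}$. By (F1), choose $v_j\in W$ with $\xi_{v_j,\lambda_{a_j}}(y_j)\ne0$. Take a word containing reduced words of all the $v_j$ as subwords. Let $g$ range over the product of the simple root $SL_2$-subgroups along this word. Each condition $(g\xi_{e,\lambda_{a_j}})(y_j)\ne0$ defines a nonempty open subset of this irreducible $K$-variety. Its $k$-points are dense, so one $g\in G$ satisfies all the conditions.

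Thus every element of $\Sigma_1$ has a power in the ideal generated by finitely many $\eta_g$. It follows that each element of $H_m(\mathsf C)$ is killed by a power of each element of $\Sigma_1$.

Taking $p$-th powers in every summand gives an additive chain map $\mathrm{Fr}:\mathsf C(d)\to\mathsf C(pd)$. By Proposition 3.1, the maps $\varphi_n$ give a chain map $\varphi:\mathsf C(pd)\to\mathsf C(d)$ with $\varphi\circ\mathrm{Fr}=\mathrm{id}$.

Let $c=(c_{\mathbf n})\in\mathsf C_m(1)$ be a cycle. Lift its finitely many components to $\Sigma_1$, and let $\Sigma'$ be the Noetherian subalgebra generated by the lifts. The cycles in $\bigoplus_{\mathbf n}\Sigma'\cdot1_{\mathbf n}$ form a finitely generated graded $\Sigma'$-module, which contains every $\mathrm{Fr}^e(c)$.

The image of this module in $H_m(\mathsf C)$ is finitely generated and is killed by a power of $\Sigma'_+$. So it vanishes in large degrees. Hence $\mathrm{Fr}^e(c)$ is a boundary for large $e$, and so is $c=\varphi^e\mathrm{Fr}^e(c)$. ∎

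Lemmas 4.2 and 4.3 prove parts 1–3 of Theorem A in positive characteristic.

### 4.3. Characteristic zero and the last assertion

Fix $\nu$ and a $T$-weight. By (2), the corresponding part of (5) involves only finitely many weight spaces of the modules $L(\mu)$ and $L^Y(\mu)$. After inverting an integer $N$, the lattices $\sum_{C^w\subset Y}\mathbf U^-_{\mathbb Z}v_{w\mu}$ are direct summands of $L_{\mathbb Z}(\mu)$ in these weights.

This part of (5) therefore comes from one complex of finite free $\mathbb Z[1/N]$-modules, both in characteristic zero and in characteristics not dividing $N$. Vanishing of its $m$-th homology modulo such a prime implies vanishing in characteristic zero. This proves parts 1–3 in general.

Finally, a quotient algebra that has a linear resolution over a Koszul algebra is Koszul. This follows from the change-of-rings spectral sequence, with no finiteness assumption [Be, Lemma 2.5]. Theorem A is proved. ∎

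Taking $r=1$ and $\lambda_1=\rho$ gives the following consequence, which we use twice below.

**Corollary 4.4.** The ideal sheaf of every Schubert union $Y$ is generated by $(I_Y)_\rho$.

## 5. Finite-dimensional intersections

**Proposition 5.1.** For $\lambda\in P_+$, we have $H^{>0}(Y\cap X_u,\mathcal O(\lambda))=0$, and $R_\lambda\to H^0(Y\cap X_u,\mathcal O(\lambda))$ is surjective.

*Proof.* Let $\mathcal I$ be the ideal sheaf of $Y\cap X_u$ in $X_u$. By (F3), it suffices to prove that $H^{>0}(X_u,\mathcal I(\lambda))=0$. We use the standard method of splitting along a divisor.

Suppose $\operatorname{char}k=p$, and let $\mathbf i$ be a reduced word of $u$. The splitting $\varphi_{\mathbf i}$ descends to a splitting $\varphi$ of $X_u$. This splitting is induced by $\varphi_1$, because $\mathbf i$ is a subword of a power of $\mathbf c$. So it preserves $\mathcal I$. If $\lambda$ is regular, then $\mathcal O(\lambda)$ is ample, and the split injection
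$$H^i(X_u,\mathcal I(\lambda))\to H^i(X_u,\mathcal I(p^e\lambda))$$
together with Serre vanishing gives the assertion.

For general $\lambda$, put $\xi=\xi_{u,\rho}$. It has no zero on $C_u$. So $\pi^*\xi$ vanishes only on $\bigcup Z_j$, and it divides $\tau^{q-1}$ for a large $q=p^e$. The section $\tau^{q-1}$ represents $\varphi_{\mathbf i}^e$. The quotient $\tau^{q-1}/\pi^*\xi$ therefore gives a map
$$\kappa:\mathrm{Fr}^e_*\mathcal O_{X_u}(\rho)\to\mathcal O_{X_u},\qquad\kappa(\xi f)=\varphi^e(f).$$

For a local section $f$ of $\mathcal I(\rho)$, we have $\xi\kappa(f)=\varphi^e(\xi^{q-1}f)\in\mathcal I(\rho)$. By Lemma 2.1(a), $\xi$ is a nonzerodivisor on $Y\cap X_u$. Hence $\kappa(f)\in\mathcal I$. Thus $\kappa$ splits the map
$$\mathcal I(\lambda)\to\mathrm{Fr}^e_*\mathcal I(q\lambda+\rho),\qquad f\mapsto\xi f^q.$$
Since $q\lambda+\rho$ is regular, the assertion follows.

For characteristic zero, consider the subscheme of $X_{u,\mathbb Z}$ cut out by the integral linear forms that annihilate $\sum_{C^w\subset Y}\mathbf U_{\mathbb Z}^-v_{w\rho}$. Only finitely many weight spaces of forms restrict nontrivially to $X_{u,\mathbb Z}$. So by (2) and Corollary 4.4, its geometric fibres over a suitable $\mathbb Z[1/N]$ are the schemes $Y\cap X_u$. Generic flatness and semicontinuity finish the proof. ∎

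The ring $k[C_v]$ is a polynomial ring in variables of weights $-\beta_1,\dots,-\beta_{\ell(v)}$. For a weight module $V$, write $\operatorname{ch}^\vee V=\sum_\gamma(\dim V_\gamma)e^{-\gamma}$. The important feature of the next bound is that it does not depend on $v$.

**Proposition 5.2.** Let $Y=\bigcup_{w\in\Phi}\mathbb X^w$ with $\Phi$ finite, and put $h=\sum_{w\in\Phi}\ell(w)$. For every $v$, the $k[C_v]$-module $k[K^Y_v]$ has projective dimension at most $h$. If $Y=\mathbb X^w$, then also
$$\dim K^Y_v\le\ell(v)-\ell(w),\qquad \operatorname{ch}^\vee k[K_v^Y]=\frac{\psi^w(v)}{\prod_j(1-e^{\beta_j})}.$$
The empty scheme is assigned dimension $-\infty$.

*Proof.* We use induction on $\ell(v)$, for all $\Phi$ at once. The case $v=e$ is clear. Write $v=v's$ with $s$ simple and $v'<v$, and put
$$Y^+=\bigcup_{w\in\Phi}\mathbb X^{\min(w,ws)}.$$
By the lifting property of the Bruhat order, $C^z\subset Y^+$ if and only if $C^z$ or $C^{zs}$ lies in $Y$.

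The set $C_v\cup C_{v'}$ is open in $X_v$. Recall that $X_s\cong\mathbb P^1$. The map
$$C_{v'}\times X_s\to C_v\cup C_{v'},\qquad(nx_{v'},y)\mapsto n\dot v'y\quad(n\in N_{v'}),$$
is bijective and birational onto a normal variety, so it is an isomorphism. It identifies $C_{v'}$ with the section at $\infty$ of $C_{v'}\times\mathbb P^1$. It also gives $k[C_v]=k[C_{v'}][t]$, where $t$ has weight $-\beta$ and $\beta=\beta_{\ell(v)}$.

Let $\overline K=Y\cap(C_{v'}\times\mathbb P^1)$. By Lemma 2.1(a), $\overline K$ is reduced and has no component contained in the section at $\infty$. Its intersection with that section is $K^Y_{v'}$.

By the Birkhoff decomposition, the fibre $\mathbb P^1$ through a point of $C_{v'}\cap C^z$ is a $B^-$-translate of $\dot zX_s$. It lies in $C^z\cup C^{zs}$ and meets both cells. Hence the image of $\overline K$ in $C_{v'}$ is $K^{Y^+}_{v'}$.

*Case 1: $Y^+=Y$.* Then $K_v^Y=K_{v'}^Y\times\mathbb A^1$, and all assertions follow by induction. For the character, note that $\psi^w(v)=\psi^w(v')$ when $ws>w$.

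*Case 2: $Y^+\ne Y$.* Then the bound $h$ for $Y^+$ is smaller by at least one. Filter $k[K_v^Y]$ by the order of the pole at infinity:
$$M_j=H^0(\overline K,\mathcal O(j\infty)),\qquad j\ge0.$$

The bundle $\mathcal O(\rho)$ is the pullback of $\mathcal O_{\mathbb P^1}(1)$. By Corollary 4.4, the ideal sheaf of $\overline K$ in $C_{v'}\times\mathbb P^1$ is a quotient of a sum of copies of $\mathcal O(-1)$. Its $H^1$ therefore vanishes, and $k[C_{v'}]\to M_0$ is surjective. Since $\overline K$ is reduced, $M_0=k[K^{Y^+}_{v'}]$.

Similarly $H^1(\overline K,\mathcal O(j\infty))=0$ for $j\ge0$, because this sheaf is a quotient of $\mathcal O(j)$. Thus $M_j/M_{j-1}=k[K_{v'}^Y]\,t^j$ for $j\ge1$. We obtain an exact sequence of $k[C_{v'}][t]$-modules
$$0\to t\,k[K^Y_{v'}][t]\to\operatorname{gr}k[K^Y_v]\to k[K^{Y^+}_{v'}]\to0,\tag{6}$$
in which $t$ acts by zero on the last term.

By induction, the outer terms have projective dimensions at most $h$ and $(h-1)+1$. Projective dimension is detected by the Koszul complex on the variables, and filtering that complex shows that $\operatorname{pd}k[K_v^Y]\le\operatorname{pd}\operatorname{gr}k[K_v^Y]$. So $\operatorname{pd}k[K^Y_v]\le h$.

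If $Y=\mathbb X^w$, then $ws<w$ in this case. The sequence (6) gives the dimension bound. It also shows that the numerator of the character is
$$e^\beta\psi^w(v')+(1-e^\beta)\psi^{ws}(v').$$
This equals $\psi^w(v)$. Indeed, the subwords omitting the last letter contribute $\psi^w(v')$, and those using it contribute $(1-e^\beta)(\psi^{ws}(v')-\psi^w(v'))$. ∎

## 6. Proofs of Theorems B, C and D

Enumerate $W=\{v_1,v_2,\dots\}$ in order of nondecreasing length. By Lemma 2.1(c),
$$\Omega_n=\bigcup_{j\le n}U_{v_j}=\bigsqcup_{j\le n}C^{v_j}.$$
These sets are open, quasi-compact and separated.

Fix $\lambda\in P$, and regard $\mathcal F=\mathcal O_Y(\lambda)$ and $\mathcal F_u=\mathcal O_{Y\cap X_u}(\lambda)$ as sheaves on $\mathbb X$. The Čech complex of the cover by the $U_{v_j}$ shows that their cohomology groups on $\Omega_n$ are direct sums of weight spaces. For $v=v_n$, excision gives a $T$-equivariant exact sequence
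$$\cdots\to H^i_{C^v}(U_v,\mathcal F)\to H^i(\Omega_n,\mathcal F)\to H^i(\Omega_{n-1},\mathcal F)\to\cdots,\tag{7}$$
and a compatible sequence for $\mathcal F_u$.

Let $\mathfrak m\subset k[C_v]$ be the ideal of $x_v$. In the chart of Lemma 2.1, $C^v$ is cut out by the finitely many generators of $\mathfrak m$. So cohomology with support in $C^v$ is computed by the extended Čech complex on these generators. The bundle $\mathcal O(\lambda)$ has a trivializing section of weight $-v\lambda$ on $U_v$. By Lemma 2.1 and (3),
$$\begin{aligned}H^i_{C^v}(U_v,\mathcal F)&=k[C^v]\otimes H^i_{\mathfrak m}(k[K^Y_v])\otimes k_{-v\lambda},\\ H^i_{C^v}(U_v,\mathcal F_u)&=k[X_u\cap C^v]\otimes H^i_{\mathfrak m}(k[K^Y_v])\otimes k_{-v\lambda}.\end{aligned}\tag{8}$$
The natural map between these groups is restriction on the first factor.

### Proof of Theorem C

By Proposition 5.2 and the Auslander–Buchsbaum formula, both groups in (8) vanish for $i<\ell(v)-h$. Hence, for fixed $i$, the inverse systems $H^i(\Omega_n,\mathcal F)$ and $H^i(\Omega_n,\mathcal F_u)$ are constant from some index $n$ on. This index does not depend on $u$.

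The same holds in degree $i-1$. So the first term vanishes in the Milnor sequence
$$0\to{\varprojlim_n}^1H^{i-1}(\Omega_n,\mathcal F)\to H^i(\mathbb X,\mathcal F)\to\varprojlim_nH^i(\Omega_n,\mathcal F)\to0,$$
and likewise for $\mathcal F_u$. There is therefore one $n$ such that
$$H^i(\mathbb X,\mathcal F)=H^i(\Omega_n,\mathcal F),\qquad H^i(\mathbb X,\mathcal F_u)=H^i(\Omega_n,\mathcal F_u)\quad\text{for all }u.\tag{9}$$

A finite graded free resolution of $k[K_v^Y]$ shows that each $H^j_{\mathfrak m}(k[K^Y_v])$ is a subquotient of a finite sum of weight shifts of $H_{\mathfrak m}^{\ell(v)}(k[C_v])$. Its weight spaces are thus finite-dimensional, and its weights lie in finitely many translates of $Q_+$. The weights of $k[C^v]$ also lie in $Q_+$, with finite multiplicities.

Consequently, the weight $\gamma$ part of (8) is finite-dimensional and involves only finitely many weight spaces of $k[C^v]$. By Lemma 2.1(b), for all large $u$ the map between the two groups in (8) is bijective in weight $\gamma$, in all cohomological degrees and for all $v\in\{v_1,\dots,v_n\}$.

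Apply the five lemma to (7) successively for $\Omega_1,\dots,\Omega_n$. It shows that $H^i(\Omega_n,\mathcal F)_\gamma\to H^i(\Omega_n,\mathcal F_u)_\gamma$ is an isomorphism of finite-dimensional spaces. Together with (9), this proves the theorem. ∎

### Proof of Theorem B

Let $\lambda\in P_+$. For $i>0$, Theorem C and Proposition 5.1 show that every weight space of $H^i(Y,\mathcal O(\lambda))$ is zero. The group is the sum of its weight spaces, so it vanishes.

For $i=0$, the same two results show that $R_\lambda\to H^0(Y,\mathcal O(\lambda))$ is surjective in each weight. Its kernel is $(I_Y)_\lambda$, so (2) gives the formula for $H^0$.

In particular, restriction of sections from $Y$ to $Y'$ is surjective. The assertion about $\mathcal I_{Y'}$ now follows from the long exact cohomology sequence. ∎

### Proof of Theorem D

Let $Y=\mathbb X^w$ and $\lambda\in P_+$. By the two bounds in Proposition 5.2, $H^i_{\mathfrak m}(k[K_v^Y])$ vanishes unless $v\ge w$ and $i=\ell(v)-\ell(w)$. We have
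$$\operatorname{ch}^\vee H^{\ell(v)}_{\mathfrak m}(k[C_v])=\prod_j\frac{e^{-\beta_j}}{1-e^{-\beta_j}},\qquad \operatorname{ch}^\vee k[C^v]=\frac{\prod_j(1-e^{-\beta_j})}{\prod_{\alpha>0}(1-e^{-\alpha})^{\operatorname{mult}\alpha}},$$
and $\sum_j\beta_j=\rho-v\rho$. A finite graded free resolution of $k[K^Y_v]$, together with Proposition 5.2 and (8), gives
$$\sum_i(-1)^i\operatorname{ch}^\vee H^i_{C^v}(U_v,\mathcal F)=\frac{(-1)^{\ell(v)}\psi^w(v)\,e^{v(\lambda+\rho)-\rho}}{\prod_{\alpha>0}(1-e^{-\alpha})^{\operatorname{mult}\alpha}}.\tag{10}$$

We check that a given weight occurs in (10) for only finitely many $v$. Up to sign, the numerator is
$$e^{v\lambda}\sum_\Theta\ \prod_{j\in \Theta}(1-e^{-\beta_j})\prod_{j\notin \Theta}e^{-\beta_j}.$$
Suppose $\Theta$ omits $c$ letters. Then the exponents in its term lie below $\lambda$ by height at least $c$. Moreover, $\Theta$ consists of at most $c+1$ runs of consecutive letters, and each run is a reduced word of an element $\le w$. Hence
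$$\ell(v)\le c+(c+1)\ell(w).$$
So $c$ tends to infinity with $\ell(v)$, as required.

At most one cohomological degree contributes to the left side of (10). Thus, in a fixed weight, the local cohomology groups themselves vanish for all but finitely many $v$. Taking Euler characteristics in (7), and using (9) and Theorem B, gives the character formula.

The formula does not depend on $k$. Put $L^w_{\mathbb Z}(\lambda)=\mathbf U_{\mathbb Z}^-v_{w\lambda}$. The image of $L^w_{\mathbb Z}(\lambda)\otimes k$ in $L(\lambda)$ is $L^w(\lambda)$. So on each weight space, the inclusion $L^w_{\mathbb Z}(\lambda)\subset L_{\mathbb Z}(\lambda)$ has the same rank modulo every prime as over $\mathbb Q$. It is therefore split.

Consequently, $\bigoplus_\lambda L^w_{\mathbb Z}(\lambda)^\vee$ is a $\mathbb Z$-free quotient ring of $R_{\mathbb Z}=\bigoplus_\lambda L_{\mathbb Z}(\lambda)^\vee$, and it specializes to $R/I^w$ over every $k$.

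In fixed degree $\nu$ and fixed weight, the integral bar complexes for parts 1 and 2 of Theorem A consist of finite free $\mathbb Z$-modules. Modulo every prime they are exact in degrees $m<|\nu|$. Hence they are split exact in those degrees over $\mathbb Z$, and they remain so after any base change.

Likewise, consider the quotient of the integral ideal of relations by the ideal generated by (1), and the quotient of the integral form of $I^w$ by the ideal generated by its linear forms. In each degree and weight, these are finitely generated abelian groups that vanish modulo every prime. They are therefore zero, and both presentations pass to any commutative ring by base change. ∎
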